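\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\mathfrak z}
\newcommand{\by}{\mathbf y}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bl}{\boldsymbol\ell}

\title{Horizon and shadow of a general rotating black hole\\
surrounded by a dilute pseudo-isothermal dark matter halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the horizon and the shadow of a rotating black hole in a dark
matter halo without choosing a model metric. We consider all stationary, axisymmetric,
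circular and asymptotically flat black holes whose source is bounded by a dilute envelope,
such as a truncated pseudo-isothermal profile. The halo may be flattened, may rotate, and may
be arbitrarily heavier than the black hole. No equation of state, energy condition or Carter
constant is assumed. We first prove a quantitative form of the Kerr uniqueness theorem: at
every subextremal spin, such a spacetime is close to the Kerr spacetime with the same horizon
area and angular momentum. We then prove that the shadow seen by any distant observer is an
affine image of a Kerr shadow, up to a much smaller error. For a pseudo-isothermal halo with
circular speed $v_c$, core radius $r_0$ and outer radius $R$, the affine map differs from a
rigid motion by $O(v_c^2[1+\ln(R/r_0)])$, and this order is attained. The remaining relative
error of the shadow, and that of the horizon once a common redshift is removed, is
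$O(v_c^2(M/r_0)^\mu)$ for every $\mu<1$. For M87, $v_c^2$ is about $3\times10^{-5}$ and the
second scale is about $10^{-12}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

General relativity makes a very rigid prediction about isolated black holes (BH). By the
theorems of Carter, Robinson and Mazur \cite{CR,Mazur}, a stationary and axisymmetric vacuum
black hole with a connected nondegenerate horizon is described by the Kerr metric \cite{Kerr}.
Its horizon and its photon orbits are therefore fixed by two numbers.

The black holes that are observed, however, sit at the centers of dark matter halos which
outweigh them by several orders of magnitude. Galactic rotation curves are often fitted by the
pseudo-isothermal halo (PIH) \cite{Begeman}, and the growth of the black hole may steepen the
central density into a spike \cite{spike}. Since the Event Horizon Telescope imaged M87* and
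Sgr~A* \cite{EHT}, it has become a practical question how much of the Kerr prediction survives
in such an environment.

This question has been studied one metric at a time. Yang, Liu, \"Ovg\"un, Lambiase and Long
\cite{Yang} combined the prescription of Ref.~\cite{Xu} with the Newman--Janis method to model
a rotating black hole in the PIH. Their plots show a very small effect on the horizon and the
shadow. Bolokhov \cite{Bolokhov} later showed that metrics obtained with this prescription are
not sourced by the intended density. Consistent spherical models were given by Cardoso et al.\
\cite{Cardoso}, and rotating ones were computed numerically by Fernandes and Cardoso
\cite{FC}. Yue, Zhao and Qian \cite{Yue} proposed an analytic rotating metric with an exact
Kerr cavity. For a separable modification of it, Shen et al.\ \cite{Shen} proved that the
shadow is a uniformly enlarged Kerr shadow when the photon orbits lie in the cavity and the
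halo creates no competing barrier. A general halo has neither a Kerr cavity nor separable
geodesics.

On the mathematical side, Jabiri \cite{Jabiri} constructed Einstein--Vlasov black holes that
bifurcate from Kerr, using the formalism of Ref.~\cite{CS}. There are no-hair statements for
static distorted black holes \cite{static}, computations of their local shadows \cite{AMT},
and rigidity theorems for vacuum spacetimes that are assumed to be close to Kerr \cite{AIK}.
We know of no estimate that covers all rotating black holes with a weak source, or their
shadows.

We prove such an estimate here. It turns the observation of Ref.~\cite{Yang} into a theorem
about every solution in a large class, and closeness to Kerr is a conclusion rather than an
assumption. Two different small numbers appear. The depth $\eps$ of the halo potential
controls a redshift and a linear map of the observer's sky. A much smaller number $\eta$
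controls everything else. The statements are Result~1 in Sec.~\ref{sec:rot} and Result~2 in
Sec.~\ref{sec:shadow}.

Several of our tools are borrowed. The comparison of harmonic maps by their hyperbolic
distance is due to Mazur \cite{Mazur} and Weinstein \cite{Weinstein}. Splitting the twist into
an exact part and a matter part, and removing axis singularities with higher-dimensional
Laplacians, follow Ref.~\cite{CS}. The expanding variable in Sec.~\ref{sec:geo} is the one
used by Dyatlov \cite{Dyatlov}, and the linear map in Sec.~\ref{sec:shadow} is a version of
the Jacobi map of lensing theory \cite{SEF}.

The paper is arranged as follows. Sec.~\ref{sec:metric} gives the field equations and the
class of halos. Sec.~\ref{sec:rot} compares the metric and its horizon with Kerr.
Sec.~\ref{sec:geo} studies the null geodesics, Sec.~\ref{sec:shadow} determines the shadow,
and Sec.~\ref{sec:summary} concludes.

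\section{Stationary BH metric surrounded by the PIH}\label{sec:metric}

In units $G=c=1$, the pseudo-isothermal density and its asymptotic circular speed are
\be
\rho_{PI}(r)=\frac{\rho_0r_0^2}{r_0^2+r^2},\qquad v_c^2=4\pi\rho_0r_0^2 .
\ee
We consider a stationary and axisymmetric spacetime which is circular, so that the matter has
no meridional currents. Outside a connected nondegenerate horizon we take the metric in the
usual quasi-isotropic form \cite{Bardeen,FC},
\be\label{metric}
ds^2=-N^2dt^2+\Sigma\,(dx^2+d\theta^2)+X(d\phi-\omega\,dt)^2,\qquad x>0,\quad 0\le\theta\le\pi,
\ee
and we write
\be
X=e^{2u}\sin^2\theta,\qquad W\equiv N\sqrt X=e^{w}\sinh x\sin\theta,\qquad \Sigma=e^{2u+2\sigma}.
\ee
Regularity means that $u,w,\sigma,\omega$ are smooth and even across the horizon $x=0$ and
across the axis, that $\sigma=0$ on the axis, and that $\omega$ equals a constant $\Omega_H$
at $x=0$. We choose the unit of length so that $\varrho=e^x$ is the isotropic radius at large
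distance. Asymptotic flatness then means that $u-x$, $w-\ln2$, $\sigma$ and $e^x\omega$ tend
to zero uniformly as $x\to\infty$. We assume that these four functions have bounded
derivatives of all orders, but the size of these bounds will not enter.

Let $\rho$, $j$ and $p_\phi$ be the energy density, azimuthal momentum density and azimuthal
pressure measured by the observers with zero angular momentum. Put
$P=T^x{}_x+T^\theta{}_\theta$ and $\mathcal J=\Sigma Xj/\sin^3\theta$. The symbols $\partial$,
$|\cdot|$ and the dot refer to the flat metric $dx^2+d\theta^2$, and we define
\begin{gather}
\D_m=\partial_x^2+m\coth x\,\partial_x+\partial_\theta^2+m\cot\theta\,\partial_\theta,\qquad
\cL=W^{-1}\partial\cdot W\partial=\D_1+\partial w\cdot\partial,\\
\tau=\frac{X^2}{W}\,(\omega_\theta\,dx-\omega_x\,d\theta).\label{tau}
\end{gather}
We need only four of the Einstein equations:
\begin{align}
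\D_2\,e^w&=8\pi\Sigma P\,e^w,\label{Ew}\\
\cL\ln X+\frac{|\tau|^2}{X^2}&=S\equiv-8\pi\Sigma(\rho+p_\phi-P),\label{EX}\\
\partial\cdot\Big(\frac{X^2}{W}\partial\omega\Big)&=-16\pi\mathcal J\sin^3\theta,\label{Eom}\\
\D_0\sigma&=1-2\D_0u-|\partial u|^2-2\cot\theta\,u_\theta-\frac{|\tau|^2}{4X^2}-8\pi\Sigma\rho.\label{Esig}
\end{align}
The first three follow from
$R^A{}_B=-(2W\Sigma)^{-1}\partial\cdot(Wg^{AC}\partial g_{CB})$ with $A,B,C\in\{t,\phi\}$. The
last is the Hamiltonian constraint on the maximal slices $t=\text{const}$. The Komar angular
momentum of the horizon is $J=\frac18\int_0^\pi\tau_\theta(0,\theta)\,d\theta$.

At fixed $J=Ma$, the Kerr metrics are labelled by $k=\sqrt{M^2-a^2}>0$. With $r=M+k\cosh x$
and $\Delta=k^2\sinh^2x$, they are given by $w_k=\ln k$, $\Sigma_k=r^2+a^2\cos^2\theta$ and
\be
e^{2u_k}=\frac{(r^2+a^2)^2-a^2\Delta\sin^2\theta}{\Sigma_k},\qquad
\omega_k=\frac{2Jr}{\Sigma_ke^{2u_k}}.
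\ee
Their twist is $\tau_k=dY_k$, where
$Y_k=2J(\cos^3\theta-3\cos\theta)-2Ja^2\cos\theta\sin^4\theta/\Sigma_k$. We have
$u_k-x-\ln(k/2)=O(e^{-x})$, $\sigma_k=O(e^{-2x})$ and $\omega_k=O(e^{-3x})$, and the same
holds for all derivatives in $x$, $\theta$ and $k$. Only $k=2$ has the asymptotics chosen
above.

We now specify the class of spacetimes. Fix $0<\mu<1$ and $\chi_0<1$.

\medskip\noindent\textbf{Assumption.} \emph{The Kerr metric with $k=2$ and angular momentum
$J$ has $|a|/M\le\chi_0$. There is a positive, integrable, locally Lipschitz function $\E(x)$
with $|\E'|\le\mu\E$ such that}
\be\label{H}
\sum_{i+l\le2}|\partial_x^i\partial_\theta^lF|\le\E(x)\qquad\text{\emph{for}}\quad
F=\Sigma\rho,\ \ \Sigma P,\ \ \Sigma p_\phi,\ \ e^{-2x}\mathcal J .
\ee
We shall find that $\Sigma$ and $X/\sin^2\theta$ are comparable to $r^2$. Thus (\ref{H}) says
that $r^2$ times the density, the pressures and the momentum density is bounded by the
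envelope $\E$. The two small parameters, and a function that interpolates between them, are
\be
\eps=\int_0^\infty\E\,dx,\qquad \eta=\E(0),\qquad I(x)=\eta+\int_0^x\E\,dx'.
\ee
Throughout, $C$ and $c$ are positive constants that depend only on $\mu$ and $\chi_0$, and we
assume $\eps\le\eps_0(\mu,\chi_0)$. The mass $M$ is comparable to $1$ in our units. The bound
on $\E'$ gives, for $x'\ge x$,
\be\label{Iprop}
\E\le I\le2\eps,\qquad I\le C\eta e^{\mu x},\qquad I\le Ce^{\mu x}\E,\qquad
I(x')\le Ce^{\mu(x'-x)}I(x).
\ee

Suppose the sources in (\ref{H}) are bounded by a multiple of $\varrho^2\rho_{PI}(\varrho)$
and vanish beyond $\varrho\sim R>r_0$. Then we may take
$\E=C_0v_c^2\min\{(\varrho/r_0)^\mu,\,1,\,(R/\varrho)^\mu\}$, where $C_0$ depends on that
multiple and on the cutoff. Therefore
\be\label{PI}
\eps\le C_0v_c^2\Big(\frac2\mu+\ln\frac R{r_0}\Big),\qquad
\eta\le CC_0v_c^2\Big(\frac M{r_0}\Big)^\mu .
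\ee
The halo mass, of order $v_c^2R$, can be arbitrarily large compared with $M$. Spikes and cusps
are included by choosing another envelope.

As an example, take the Einstein cluster \cite{Cardoso} with areal radius $r$, $p_r=0$ and
\be\label{cluster}
m'=4\pi r^2\rho,\qquad \frac{N'}{N}=\frac{m}{r(r-2m)},\qquad p_\theta=p_\phi=\frac{m\rho}{2(r-2m)} .
\ee
Let $\rho=\rho_{PI}$ for $12M\le r\le R$, cut off smoothly to zero for $r\le6M$ and $r\ge2R$.
Here $dx=dr/\sqrt{r(r-2m)}$, $e^u=r$ and $\sigma=\omega=0$. The ratio $r/\varrho$ is bounded
above and below, so (\ref{H}) and (\ref{PI}) hold. The results below apply equally to any
smooth rotating model that satisfies the Assumption, however it was constructed.

\section{Rotating black hole in the halo and its distance from Kerr}\label{sec:rot}

The operator $\D_m$ is the Laplacian of $H^{m+1}\times S^{m+1}$ acting on functions of
$(x,\theta)$. On this manifold the horizon, the axis and the poles are interior points. Hence
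the standard interior estimates \cite{GT} hold there, uniformly in $x$.

Fix $\gamma=(1+\mu)/2$. We write $\|f\|_{s;x}$ for the $C^s$ norm on the band $|x'-x|\le1$.
For even functions, the norms on the manifold are equivalent to the ordinary norms in
$(x,\theta)$. If an even function $f$ vanishes on the axis, its norms with
$s=\gamma,1+\gamma,2+\gamma$ are also equivalent to those of $fe^{2i\phi}$ on $H^2\times S^2$.
Dividing a function that vanishes on the axis by $\sin\theta$ costs one derivative.

\paragraph{Two linear estimates.}
The function
$\beta(x)=\int_x^Ldx'\int_0^{x'}e^{-(x'-x'')/2}\E(x'')\,dx''$ satisfies $\beta'\le0$,
$\beta''+\beta'/2=-\E$ and $0\le\beta\le2\int_0^L\E$. Let $\mathcal P$ be $\D_2$, or $\cL$ in
the case $|w_x|\le1/2$. Then $\mathcal P\beta\le-\E$, and the maximum principle gives
\be\label{max}
\mathcal Pf\ge-A\E\ \text{ on }x\le L\quad\Longrightarrow\quad
\max_{x\le L}f\le\max_{x=L}f+2A\int_0^L\E\,dx .
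\ee

Next, let $m\in\{0,1,2\}$, and let $f$ be a bounded smooth function of $x$ and of the point on
$S^{m+1}$. Denote its mean over the sphere by $\bar f(x)$. For $m=0$ we suppose instead that
$f(x,\theta)$ vanishes on the axis, and we put $\bar f=0$. We claim that for any positive $g$
with $|g'|\le\mu g$,
\be\label{lin}
\|\D_mf\|_{\gamma;x}\le g(x)\ \text{ for all }x\quad\Longrightarrow\quad
\|f-\bar f\|_{2+\gamma;x}+\|\partial f\|_{1+\gamma;x}\le Cg(x).
\ee
Integrating the equation for the mean from $x=0$ gives $|\bar f'|\le Cg$. Let $A(x)$ be the
$L^2$ norm of $f-\bar f$ on the sphere. The lowest angular eigenvalue available to $f-\bar f$
is $m+1$. So, wherever $A>0$,
\be\label{Aeq}
A''+m\coth x\,A'-(m+1)A\ge-Cg .
\ee
With $x_<=\min(x,x')$ and $x_>=\max(x,x')$, put
$g_*(x)=\int_0^\infty2\cosh(\gamma x_<)e^{-\gamma x_>}g(x')\,dx'$. Then $g_*\le Cg$,
$g_*''=\gamma^2g_*-2\gamma g$ and $g_*'\le g_*\tanh x$. The operator in (\ref{Aeq}) therefore
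maps $g_*$ to a function $\le-2\gamma g$. It also maps $\cosh\gamma x$ to a negative function.
Hence $A-Cg_*-\delta\cosh\gamma x$ has no positive maximum for any $\delta>0$, and $A\le Cg$.
The interior estimates now give (\ref{lin}).

\paragraph{The function $w$.}
Applying (\ref{max}) with $L\to\infty$ to $\pm e^w$ in Eq.~(\ref{Ew}) gives
$|e^w-2|\le C\eps\sup e^w$. So $w=\ln2+O(\eps)$. The interior gradient estimate bounds the
right side of (\ref{Ew}) by $C\E$ in $C^\gamma$, and (\ref{lin}) gives
\be\label{west}
\|\partial w\|_{1+\gamma;x}\le C\E(x),\qquad\text{in particular}\quad |w_\theta|\le C\E\sin\theta .
\ee

\paragraph{The distance from Kerr.}
We first need a lower bound on $X$. The Schwarzschild function
$X_0=4(1+\cosh x)^2\sin^2\theta$ satisfies $\D_1\ln X_0=0$. By (\ref{EX}) and (\ref{west}),
the smooth function $\ln(X/X_0)$ obeys $\cL\ln(X/X_0)\le C\E$, and it vanishes at infinity.
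Thus (\ref{max}) gives
\be\label{Xlow}
X\ge c\,e^{2x}\sin^2\theta .
\ee

The twist is not closed in the presence of matter. Define
\be
B=B_\theta\,d\theta,\qquad B_\theta=16\pi\sin^3\theta\int_0^x\mathcal J\,dx' .
\ee
Equation (\ref{Eom}) says that $d\tau=dB$, so $\tau=dY+B$ for some function $Y$. Since
$\tau_x=0$ on the axis, we can normalize $Y=\mp4J$ at $\theta=0,\pi$. Then
$Y-Y_k=O(\sin^4\theta)$. From (\ref{H}) and (\ref{Xlow}),
\be\label{Best}
\|B_\theta/\sin^3\theta\|_{2;x}\le Ce^{2x}\E,\qquad |B|\le C\E X\sin\theta,\qquad
|\partial_\theta B_\theta|\le C\E X .
\ee

We regard $\Phi=(X,Y)$ and $\Phi_k=(X_k,Y_k)$, with $|k-2|\le C\eps$, as maps into the
hyperbolic plane with metric $(dX^2+dY^2)/X^2$. Put
\be
U=u-u_k,\qquad \psi=\frac{Y-Y_k}{X_k},\qquad \Psi=\psi e^{2i\phi},\qquad Z=(U,\Psi).
\ee
The distance $h$ between $\Phi$ and $\Phi_k$ is given by
\be
\cosh h-1=\tfrac12e^{-2U}\big[(e^{2U}-1)^2+\psi^2\big].
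\ee
This function is smooth on $H^2\times S^2$. It is bounded, and for $k=2$ it vanishes at
infinity. Where $h$ is small, it is comparable to $|Z|$.

The definition (\ref{tau}) implies $\partial\cdot(W\tau/X^2)=0$. Together with (\ref{EX}), this
shows that the tension of $\Phi$ with respect to $\cL$ has orthonormal components
\be
\mathsf t=\Big(S-\frac{2\,dY\cdot B+|B|^2}{X^2},\ \ -\frac XW\,\partial_\theta\frac{WB_\theta}{X^2}\Big).
\ee
By (\ref{west}) and (\ref{Best}), $|\mathsf t|\le C\E(1+\sin\theta\,|d\Phi|)$. The map $\Phi_k$
is harmonic for $\D_1$, so its tension for $\cL$ is $\mathsf t_k=\partial w\cdot d\Phi_k$.
Since $\sin\theta\,|d\Phi_k|\le C$ and $|\partial_x\Phi_k|\le C$, we obtain
\be
|\mathsf t|+|\mathsf t_k|\le C\E(1+\mathsf m),\qquad \mathsf m\equiv\big||d\Phi|-|d\Phi_k|\big| .
\ee
In the hyperboloid model, $\cosh h$ is minus the Lorentzian product of the two points. Its
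Hessian on a pair of tangent vectors $(e,e')$ is
$(|e|^2+|e'|^2)\cosh h-2\langle e,e'\rangle\ge(|e|-|e'|)^2\cosh h$. The chain rule, followed
by completing the square in $\mathsf m$, gives
\be\label{Mazur}
\cL\cosh h\ge\mathsf m^2\cosh h-C\E(1+\mathsf m)\sinh h\ge-C\E\sinh h .
\ee
By continuity this also holds on the axis and the horizon.

Take $k=2$ and let $L\to\infty$ in (\ref{max}). For $h_*=\sup h$ we find
$\cosh h_*-1\le C\eps\sinh h_*$, that is, $\tanh(h_*/2)\le C\eps$. Therefore
\be\label{C0}
h\le C\eps\quad\text{everywhere}.
\ee
No prior closeness to Kerr has been used. The same bound holds for all $k$ with
$|k-2|\le C\eps$. Since $h$ is now known to be small, (\ref{Mazur}) and (\ref{max}) also give,
with $C$ independent of $L$,
\be\label{localmax}
\max_{x\le L}|Z|\le C\max_{x=L}|Z|+C\int_0^L\E\,dx .
\ee

\paragraph{Derivatives.}
Write $\tau/X_k=q+\varpi$, where
\be
q=\frac{dY_k}{X_k}=O(e^{-2x}\sin\theta),\qquad \varpi=d\psi+\psi\,d\ln X_k+\frac B{X_k}.
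\ee
Subtracting the Kerr equations from (\ref{EX}) and from $\partial\cdot(W\tau/X^2)=0$, we obtain
\begin{align}
2\D_1U&=S-\partial w\cdot\partial(\ln X_k+2U)+|q|^2-e^{-4U}|q+\varpi|^2,\label{EU}\\
e^{-2i\phi}\D_1\Psi&=c_k\psi+(4\,\partial U-\partial w)\cdot(q+\varpi)
-\frac{X_k}{W_k}\,\partial_\theta\frac{W_kB_\theta}{X_k^2}.\label{EPsi}
\end{align}
Here $\D_1$ includes the term $\partial_\phi^2/\sin^2\theta$ when it acts on $\Psi$. The
coefficient $c_k=|q|^2+|\partial\ln X_k|^2-4/\sin^2\theta$ is smooth and $O(e^{-x})$. The last
term of (\ref{EPsi}) equals $-e^{2u_k}\sin\theta\,\partial_\theta(e^{-4u_k}B_\theta/\sin^3\theta)$.
Thus every term on the right side of (\ref{EPsi}) vanishes on the axis, as the factor
$e^{2i\phi}$ requires.

The one-form $\varpi$ costs one derivative of $\Psi$, and the right sides are at most quadratic
in first derivatives. With the interpolation inequality
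$\|Z\|_1\|Z\|_{1+\gamma}\le C\|Z\|_0\|Z\|_{2+\gamma}$, we find
\be
\|\D_1Z\|_{\gamma;x}\le C\big(\E+\|Z\|_{1+\gamma;x}+\|Z\|_{0;x}\|Z\|_{2+\gamma;x}\big).
\ee
Insert this into the interior Schauder estimate, divide by $g=1$ or $g=e^{\mu x}$, and take the
supremum over $x$. The supremum is finite by asymptotic flatness. The second term is absorbed
by interpolation, and the third by (\ref{C0}). Hence
\be\label{Schauder}
\sup_x\frac{\|Z\|_{2+\gamma;x}}{g(x)}\le C\sup_x\frac{\|Z\|_{0;x}+\E(x)}{g(x)} .
\ee
In particular, $\|Z\|_{2+\gamma;x}\le C\eps$.

Now put $D(x)=\|\partial U\|_{1+\gamma;x}+\|\Psi\|_{2+\gamma;x}$. In (\ref{EU}) and
(\ref{EPsi}), an undifferentiated $U$ occurs only through $e^{-4U}$, and every term linear in
$Z$ has a coefficient that is $O(e^{-x}+\E)$. So
\be
\|\D_1Z\|_{\gamma;x}\le C\big(\E+e^{-x}\|Z\|_{2+\gamma;x}+\eps D\big).
\ee
We apply (\ref{lin}) with the weight $g+\delta$, noting that $\bar\Psi=0$. We absorb the term
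$\eps D$ and then let $\delta\to0$. For any $g$ with $|g'|\le\mu g$, this gives
\be\label{Dimp}
\E+e^{-x}\|Z\|_{2+\gamma;x}\le Cg\quad\Longrightarrow\quad D\le Cg .
\ee

\paragraph{From $\eps$ to $\eta$.}
Near the black hole, most of the deviation (\ref{C0}) can be removed by changing $k$. Let $L$
be large, and choose $k$ so that $\bar U(L)=0$. Since $\partial_ku_k=1/k+O(e^{-x})$, this is
possible with $|k-2|\le C\eps$, uniformly in $L$. Put $n=\sup e^{-\mu x}|Z|$ and
$\nu=\min(\mu,1-\mu)$. By (\ref{Schauder}), $\|Z\|_{2+\gamma;x}\le C(n+\eta)e^{\mu x}$. So
(\ref{Dimp}) gives
\be\label{Dn}
D(x)\le C\big[\E(x)+(n+\eta)e^{-\nu x}\big].
\ee
For $x\ge L$ we have $|Z|\le CD(x)+C\int_L^xD$. For $x\le L$ we use (\ref{localmax}), in which
$\max_{x=L}|Z|\le CD(L)$. Together with (\ref{Dn}), these two bounds give
\be
n\le C\eta e^{\mu L}+C(n+\eta)e^{-\nu L},
\ee
with $C$ independent of $L$. We fix $L$ so that $Ce^{-\nu L}\le1/2$, and obtain $n\le C\eta$.
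Integrating (\ref{Dn}) from the horizon now gives $\|Z\|_{2+\gamma;x}\le CI(x)$. By
(\ref{Iprop}), $e^{-x}I\le C\E$. One more use of (\ref{Dimp}) yields
\be\label{Zfinal}
|U|\le CI(x),\qquad D(x)\le C\E(x).
\ee

\paragraph{The functions $\sigma$ and $\omega$.}
Subtracting the Kerr version of (\ref{Esig}) and using (\ref{Zfinal}), we get
$\|\D_0(\sigma-\sigma_k)\|_{\gamma;x}\le C\E$. Since $\sigma-\sigma_k$ vanishes on the axis,
(\ref{lin}) gives $\|\sigma-\sigma_k\|_{2+\gamma;x}\le C\E$.

Define the redshift factor $\zz=e^{\bar w(0)}/k=1+O(\eps)$ and the local time $\hat t=\zz t$.
With this time, $w$ and $\omega$ become $\hat w=w-\ln\zz$ and $\hat\omega=\omega/\zz$, while
$\tau$ is unchanged. By (\ref{west}), $|\hat w-w_k|\le CI$. We have $|\varpi|\le C\E\sin\theta$,
so (\ref{tau}) gives $|\partial_x(\hat\omega-\omega_k)|\le Ce^{-x}\E$. Integrating from infinity,
\be\label{omest}
|\hat\omega-\omega_k|\le Ce^{-x}\E(x).
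\ee
Equation (\ref{Eom}) reads
\be
\hat\omega_{xx}+\hat\omega_{\theta\theta}+3\cot\theta\,\hat\omega_\theta-\coth x\,\hat\omega_x
+\partial(4u-w)\cdot\partial\hat\omega=-16\pi e^{\hat w-4u}\mathcal J\sinh x .
\ee
Away from the horizon this is a regular elliptic equation on $\mathbb R\times S^4$. The
difference $\hat\omega-\omega_k$ satisfies it with a source that is $O(e^{-x}\E)$ in
$C^\gamma$. Hence (\ref{omest}) holds in $C^{2+\gamma}$ on $x\ge x_a$ for any fixed $x_a>0$,
with a constant that also depends on $x_a$.

\paragraph{The event horizon.}
The area, surface gravity and angular velocity of the horizon are
\be
A_H=2\pi\int_0^\pi e^{2u+\sigma}\sin\theta\,d\theta,\qquad \kappa=e^{w-2u-\sigma},\qquad
\Omega_H=\omega,
\ee
all evaluated at $x=0$. Thus $A_H$ differs by $O(\eta)$ from the Kerr area $8\pi M(M+k)$,
whose $k$-derivative is bounded below. A further change of $k$ by $O(\eta)$ makes the areas
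equal. It alters $u_k$ by $O(\eta)$, and it alters $\partial u_k$, $\sigma_k$ and
$e^x\omega_k$ by $O(\eta e^{-x})\le C\E$. So the metric estimates remain valid, and we have
proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Let the Assumption hold with
$\eps\le\eps_0(\mu,\chi_0)$. Take the Kerr metric with the same horizon area and angular
momentum as (\ref{metric}). There is a constant $\zz=1+O(\eps)$ such that, for all $x\ge0$,}
\be
\begin{gathered}
|u-u_k|+|w-w_k-\ln\zz|\le CI(x),\\
\|\partial(u-u_k)\|_{1+\gamma;x}+\|\partial w\|_{1+\gamma;x}+\|\sigma-\sigma_k\|_{2+\gamma;x}
+e^x|\omega/\zz-\omega_k|\le C\E(x).
\end{gathered}
\ee
\emph{Away from the horizon, the bound on $\omega$ also holds in $C^{2+\gamma}$. The induced
metric of the horizon differs from that of Kerr by $O(\eta)$ in $C^2$, and}
\be
\kappa=\zz\,\kappa_{\rm Kerr}\,[1+O(\eta)],\qquad \Omega_H=\zz\,[\Omega_{\rm Kerr}+O(\eta/M)].
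\ee

\section{Geodesics around the rotating black hole in the halo}\label{sec:geo}

We use the time $\hat t$ and drop the hats. We call the null geodesics of (\ref{metric}) true
rays, to distinguish them from the rays of the Kerr metric of Result~1. Let $E=-p_t$ and
$L_z=p_\phi$. The Hamiltonian
\be\label{Ham}
2\mathcal H=p_x^2+p_\theta^2+\frac{\Sigma L_z^2}{X}-\mathcal Q=0,\qquad
\mathcal Q=\frac{\Sigma(E-\omega L_z)^2}{N^2},
\ee
generates the flow in Mino time, with derivative denoted by a dot. The Hamilton--Jacobi
equation need not separate, so we treat three regions in turn.

\paragraph{Near the horizon.}
We have $\ddot x=-\partial_x\mathcal H$ and $\Sigma L_z^2/X\le\mathcal Q$. The function
$\Sigma\sinh^2x/N^2$ has a bounded logarithmic derivative. The term of $\ddot x$ containing
$\omega_x$ is at most $\mathcal Q\sqrt X|\omega_x|/N=\mathcal Q|\tau_\theta|/X\le C\mathcal Q$.
Hence
\be
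\ddot x=\mathcal Q\,[-\coth x+O(1)]<0\qquad\text{for }x\le x_a,
\ee
where $x_a$ is a small constant. A ray that enters this region never returns.

\paragraph{Far from the black hole.}
Null geodesics are unchanged if we multiply the metric by $\varrho^2/\Sigma$, which gives
\be
-\mathcal N^2dt^2+d\varrho^2+\varrho^2d\theta^2+e^{-2\sigma}\varrho^2\sin^2\theta\,(d\phi-\omega\,dt)^2,
\qquad \mathcal N=\varrho\,e^{w-2u-\sigma}\sinh x .
\ee
The spatial paths are also unchanged by a constant rescaling of $t$. Near any given point we
can therefore rescale $t$ by a factor $1+O(I)$ so that $\mathcal N=\mathcal N_k$ at that
point. By Result~1, the Cartesian components of the two metrics then differ by
$O(\E+Ie^{-2x})=O(\E)$ in the scale-invariant $C^{2+\gamma}$ norm. This step is the reason why
the slowly varying quantity $I$ exerts no force on light.

It follows that the Euclidean curvature of the spatial path of a ray is at most
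$C(\varrho^{-2}+\E/\varrho)$. Let $l$ be the Euclidean arc length. For $\varrho\ge R_0$, with
$R_0$ a large constant, we have $d^2(\varrho^2)/dl^2\ge1$. So a ray that stays in this region
escapes, and so does a ray that moves outward in it. After an outward crossing of
$\varrho=R_0$, the radius is comparable to $R_0+l$. The total turning angle is then at most
\be\label{turn}
C(R_0^{-1}+\eps).
\ee

Choose Cartesian coordinates $(\by,z)$, with $\by\in\mathbb R^2$ and the $z$ axis in any
direction. We now write $\E$ and $I$ for their values at $x=\ln z$, and a prime for $d/dz$. In
the cone $|\by|/z\le1$, $|\by'|\le1$, the outgoing rays satisfy
\be\label{ray}
\by''=F_K+G,\qquad \|F_K\|_{C^2}\le\frac C{z^2},\qquad \|G\|_{C^{1+\gamma}}\le\frac{C\E}{z}.
\ee
Here $\by''=F_K$ is the Kerr equation, and the norms are taken in the variables
$(\by/z,\by')$ at fixed $z$.

\paragraph{The photon region.}
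Set $E=1$ and $\xi=L_z$. In Kerr, Eq.~(\ref{Ham}) becomes $p_x^2+K=\V^2$, where \cite{Carter68}
\be
K=p_\theta^2+\Big(\frac\xi{\sin\theta}-a\sin\theta\Big)^2,\qquad
\V=\frac{r^2+a^2-a\xi}{\sqrt\Delta}=k\sinh x+\frac{e_+}{k\sinh x}+2M\tanh\frac x2 .
\ee
Here $e_+=r_+^2+a^2-a\xi$ and $r_+=M+k$. We have
\be
\frac{\sinh^2x}{\cosh x}\,\V_x=k\sinh^2x+2M\Big(1-\frac1{\cosh x}\Big)-\frac{e_+}k .
\ee
The right side is strictly increasing in $x$. So for $e_+>0$ the potential has a single
critical point $x_c(\xi)$, which is a nondegenerate minimum. For $e_+\le0$ it is monotone.
With $\V_c(\xi)=\inf_x\V$, an incoming Kerr ray escapes if and only if
\be
\F\equiv\sqrt K-\V_c(\xi)>0 .
\ee

For an observer at inclination $\theta_*$, we use Bardeen's celestial coordinates
$\bb=(-\xi/\sin\theta_*,\,-p_\theta)$ \cite{Bardeen}. Then $\sqrt K$ is the distance from $\bb$
to $\bb_0=(-a\sin\theta_*,0)$, and $-\V_c$ is a supremum of affine functions of $\bb$. Hence
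$\F$ is convex. It tends to $+\infty$ at large $|\bb|$. At $\bb_0$ we have $e_+\ge r_+^2$, so
$\F(\bb_0)\le-c$. Convexity along the half-lines from $\bb_0$ gives
\be\label{transv}
|\F(\bb)|\ge c\,\operatorname{dist}(\bb,\{\F=0\}).
\ee

Now fix a large constant $z_1$, and follow a Kerr ray with $|\bb|\le z_1/10$ backward in time,
inward through the plane $z=z_1$ in the cone. Suppose that the position and direction of a true
ray on this plane differ from those of the Kerr ray by $O(\eta)$. We claim that
\be\label{fate}
\text{if }|\F(\bb)|\ge C\eta,\text{ the true ray escapes exactly when the Kerr ray does.}
\ee
The constants here may depend on $z_1$.

If $e_+\le c_0$ with $c_0$ small, then $\sqrt K\ge(r_+^2-c_0)/|a|$ and $\F\ge c$. Such Kerr
rays form a compact family, all of which escape. So do the nearby true rays, by continuous
dependence.

If $e_+\ge c_0$, we work in the shell $x_a\le x\le x_b=\ln(2z_1)$. After decreasing $x_a$, this
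shell contains $x_c$ in its interior. The momenta are bounded there and $\xi$ is exactly
conserved. By Result~1, the true ray obeys
\be
\dot x^2+K=\V^2+O(\eta),\qquad \ddot x=\V\V_x+O(\eta).
\ee
The function $\upsilon=\operatorname{sign}(x-x_c)\sqrt{\V^2-\V_c^2}$ is smooth, with
$\upsilon_x\ge c$ in the shell. Since $\upsilon\upsilon_x=\V\V_x$, the combination
$\Gamma=\dot x+\upsilon$ satisfies
\be
\dot\Gamma=\upsilon_x\Gamma+O(\eta),\qquad (\upsilon-\dot x)\,\Gamma=K-\V_c^2+O(\eta).
\ee
Initially $\upsilon-\dot x\ge c$. So if $|\F|\ge C\eta$ with $C$ large, then $\Gamma$ starts
with the sign of $\F$ and is large enough to dominate the error term. It keeps this sign and
grows exponentially, and the ray must leave the shell. An exit at $x_a$ requires $\Gamma<0$,
while an exit at $x_b$ requires $\Gamma>0$. By the two preceding paragraphs on the inner and
outer regions, either exit is final. This proves (\ref{fate}).

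\section{The shadow shape of the rotating BH in the halo}\label{sec:shadow}

Consider a static observer at a large radius $\varrho=z_o$, inside or outside the halo. Let
$\bn$ be the unit radial vector along a ray. To a ray that arrives from the inner side we assign
the screen vector
\be
\bs=-\varrho\,\frac{d\bn}{dx}\Big|_{\rm observer}.
\ee
The tangent-plane position of the ray on the observer's sky is $\bs/z_o$ times a constant
diagonal matrix. By Result~1, this matrix equals its Kerr value up to $O(\eps)$. A direction is
\emph{dark} if its past-directed ray does not reach infinity. The shadow $\mathcal S$ is the
set of dark directions.

We put the observer on the $z$ axis, so that $\bs=-z_o\by'(z_o)$. We take $z_o$ much larger
than $z_1$. For a curve $\bd(z)$, write $[\bd]=|\bd|+z|\bd'|$.

\paragraph{The dark rays form one narrow bundle.}
In this paragraph the constants do not depend on $z_1$. Put $\delta=C(z_1^{-1}+\eps)$. By
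(\ref{ray}), the boundary value problem $\by(z_1)=\by(z_o)=0$ is a contraction in the norm
$\sup|\by'|$, with constant $\delta$. We call its solution $\by_c$ the central ray. It has
$|\by_c'|\le\delta$, and we denote its screen vector by $\bs_c$.

For another ray $\by=\by_c+\bd$ through the observer, with $\hat\bs=\bs-\bs_c$, we have
\be\label{Volt}
\bd(z)=\hat\bs\Big(1-\frac z{z_o}\Big)+\int_z^{z_o}(\zeta-z)\,\bd''(\zeta)\,d\zeta .
\ee
The norm $[\,\cdot\,]$ of the integral is at most $\int_z^{z_o}\zeta|\bd''|\,d\zeta$. Moreover,
(\ref{ray}) gives $|\bd''|\le C(z^{-3}+\E z^{-2})[\bd]$. So for rays in the cone and small
$\delta$,
\be\label{two}
[\bd]\le2|\hat\bs|\quad\text{on }z_1\le z\le z_o,\qquad |\hat\bs|\le4|\bd(z_1)| .
\ee
In particular, all rays with $|\hat\bs|\le z_1/100$ stay in the cone down to $z_1$.

Conversely, a dark ray must reach $\varrho=R_0$. By (\ref{turn}), its segment from that sphere
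to the observer is nearly straight. Choosing first $R_0$ large and then $z_1\gg R_0$, we find
that this segment lies in the cone for $z\ge z_1$ and has $|\by(z_1)|\le z_1/400$. By
(\ref{two}), every dark ray therefore has
\be\label{disc}
|\hat\bs|\le z_1/100 .
\ee

Let $\by_c^K$ be the Kerr ray with the same position and direction as $\by_c$ at $z_1$.
Equation (\ref{ray}) and Gronwall's inequality give
\be\label{cc}
[\by_c-\by_c^K]\le CzI(z).
\ee
We place a Kerr observer at the point $(\by_c^K(z_o),z_o)$. Its radial direction $\bn_*$ makes
an angle $O(I(z_o))$ with the $z$ axis. Since $K$ is conserved, the screen vector of $\by_c^K$
for this observer obeys $|\bs_c^K|\le C(1+\eps z_1)$. The Kerr shadow $\mathcal S_K$ on this
screen lies in a disc of radius $C$ about the origin. For large $z_1$ and small $\eps$ it is
thus within $z_1/200$ of $\bs_c^K$. We now fix $z_1$.

\paragraph{The linear map.}
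Assume (\ref{disc}). Let $\bl$ solve the linear equation $\bl''=DG\cdot\bl$, with the same data
at $z_o$ as $\bd$. Here $DG$ is the linearization of $G$ along $\by_c$. Define
\be\label{Lambda}
\Lambda\hat\bs=\hat\bs+\int_{z_1}^{z_o}\zeta\,\bl''(\zeta)\,d\zeta .
\ee
This expression is linear in $\hat\bs$. As in (\ref{two}), $[\bl]\le2|\hat\bs|$. So
$|\bl''|\le C\E z^{-2}|\hat\bs|$ and $|\Lambda-1|\le C\eps$. Using (\ref{Volt}) for $\bl$, we find
\be
\bl-\Lambda\hat\bs\Big(1-\frac z{z_o}\Big)=-\int_{z_1}^z\zeta\bl''d\zeta-z\int_z^{z_o}\bl''d\zeta
+\frac z{z_o}\int_{z_1}^{z_o}\zeta\bl''d\zeta .
\ee
Therefore, by (\ref{Iprop}),
\be\label{ell}
\big[\bl-\Lambda\hat\bs\,(1-z/z_o)\big]\le CI(z).
\ee

The H\"older bound in (\ref{ray}) gives
\be
(\bd-\bl)''=F_K(\by)-F_K(\by_c)+DG\cdot(\bd-\bl)+O(\E z^{-2-\gamma}).
\ee
The difference of the $F_K$ terms is $O(z^{-3})$, and $\bd-\bl$ has zero data at $z_o$.
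Integrating inward gives $[\bd-\bl]\le Cz^{-\gamma}$, and hence
\be\label{dl}
(\bd-\bl)''=F_K(\by)-F_K(\by_c)+O(\E z^{-2-\gamma}).
\ee

Let $\by^K=\by_c^K+\bd^K$ be the Kerr ray through the Kerr observer with
$(\bd^K)'(z_o)=-\Lambda\hat\bs/z_o$. Put $\mathbf e=\bd-\bd^K$. By (\ref{ray}) and (\ref{cc}),
\be
\big|F_K(\by)-F_K(\by_c)-F_K(\by^K)+F_K(\by_c^K)\big|\le C_1z^{-3}[\mathbf e]+Cz^{-3}I,
\ee
where $C_1$ does not depend on $z_1$. Because $\gamma>\mu$, we also have
$\int_{z_1}^\infty\E\zeta^{-1-\gamma}d\zeta\le C\eta$. Combining (\ref{Volt}), (\ref{ell}) and
(\ref{dl}), we obtain
\be
[\mathbf e](z)\le CI(z)+C_1\int_z^{z_o}\zeta^{-2}[\mathbf e]\,d\zeta .
\ee
Divide by $z^\mu$, take the supremum, and use $I\le C\eta z^\mu$. The integral is absorbed,
since we may assume $z_1\ge2C_1/(1-\mu)$. Thus $[\mathbf e](z_1)\le C\eta$. The two central rays
have the same data at $z_1$. So \emph{the true ray and the Kerr ray $\by^K$ cross the plane
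$z=z_1$ with positions and directions that differ by $O(\eta)$.}

It remains to find the screen vector $\bs^K$ of $\by^K$. Let $\mathbf T=((\by^K)',1)$ be its
tangent at the Kerr observer, whose radius is $\varrho_*$. Let $\Pi$ be the orthogonal
projection onto the plane normal to $\bn_*$. Then
$\bs^K=-\varrho_*\Pi\mathbf T/(\mathbf T\cdot\bn_*)$. The vector
$\mathbf T-(\varrho_*/z_o)\bn_*$ has length $O(1/z_o)$ and is normal to the $z$ axis. Hence
$\mathbf T\cdot\bn_*=\varrho_*/z_o+O(I(z_o)/z_o)$. As $I(z_o)/z_o\le C\eta$, this gives
\be
\bs^K=\mathcal A(\bs)+O(\eta),\qquad \mathcal A(\bs)\equiv\bs_c^K+\Pi\Lambda(\bs-\bs_c).
\ee
For large $z_o$, the map $\bs^K\mapsto\bb$ is $C^1$-close to multiplication by $k/2$ on the
region in question. By (\ref{transv}), $|\F|$ is therefore at least a constant times the
distance from $\bs^K$ to $\partial\mathcal S_K$. Now (\ref{fate}) decides the fate of every ray
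in the disc (\ref{disc}), except in a strip of width $C\eta$ about the edge. Outside the disc
no ray is dark, and $\mathcal A(\bs)\notin\mathcal S_K$. Restoring the unit of length, we have
proved the following.

\medskip\noindent\textbf{Result 2.} \emph{Let the Assumption hold with
$\eps\le\eps_0(\mu,\chi_0)$. Consider a static observer at any inclination and any radius
$z_o\ge CM$. In the Kerr spacetime with the same horizon area and angular momentum, there is an
observer whose position differs by at most $C\eps z_o$. There is also an affine map
$\mathcal A$ between the two screens, whose linear part is within $C\eps$ of an isometry. For
every screen point $\bs$,}
\be
\operatorname{dist}\big(\mathcal A(\bs),\partial\mathcal S_K\big)>CM\eta\quad\Longrightarrow\quad
\big(\,\bs\in\mathcal S\iff\mathcal A(\bs)\in\mathcal S_K\,\big).
\ee
\emph{In particular, the Hausdorff distance between $\mathcal A(\mathcal S)$ and $\mathcal S_K$
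is at most $CM\eta$. The constants do not depend on the position of the observer or on the
total mass of the halo.}

\medskip
Near its zero set, $\F$ is a Lipschitz function of the direction and of the logarithmic radius
of the observer. So, after a translation, $\mathcal S$ is also within $CM\eps$ of the Kerr
shadow seen from the same position. For $J=0$ the set $\mathcal S_K$ is a disc. The shadow is
then an ellipse up to $O(M\eta)$, however flattened or lopsided the halo may be.

The order $\eps$ of the linear map cannot be improved. In the example (\ref{cluster}), the
lapse in the cavity is $N=\zz\sqrt{1-2M/r}$, and $r>3m$ for $r>3M$. The shadow seen from
infinity has radius $3\sqrt3M/\zz$, as is known for Einstein clusters \cite{Cardoso}. Here
\be
\ln\frac1\zz=\int_{6M}^\infty\frac{(m-M)\,dr}{(r-2m)(r-2M)}\ge4\pi\int_{6M}^\infty r\rho\,dr
\ge\frac{v_c^2}2\ln\frac{r_0^2+R^2}{r_0^2+144M^2}.
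\ee
For $r_0\ge12M$ and $R\ge2r_0$, this is at least a fixed fraction of the bound (\ref{PI}) on
$\eps$.

For M87, we take $\rho_0=6.9\times10^6M_\odot/\mathrm{kpc}^3$ and $r_0=91.2\,\mathrm{kpc}$
from Ref.~\cite{Yang}, and $M=6.5\times10^9M_\odot$ from Ref.~\cite{EHT}. Then
\be
v_c^2\simeq3.5\times10^{-5},\qquad \frac M{r_0}\simeq3.4\times10^{-9},\qquad
v_c^2\Big(\frac M{r_0}\Big)^{0.9}\simeq8\times10^{-13}.
\ee
We have not computed $C$ or $\eps_0$, so these numbers are the scales that enter the estimates
and not certified error bars. They indicate that a possible magnification or shear of the image
is larger, by more than seven orders of magnitude, than any other effect of this halo on the
shadow.

\section{Conclusion}\label{sec:summary}

We have studied rotating black holes in a dark matter halo through the Einstein equations and
a bound on the source alone. Every solution in the class (\ref{H}) is close to Kerr. Near the
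horizon, once time is redshifted by a constant, the deviation is of order $\eta$, which for the
PIH is $v_c^2(M/r_0)^\mu$. This holds even when the halo is far heavier than the black hole.

The shadow is an affine image of a Kerr shadow to the same accuracy, although the geodesic
equations need not be integrable. The weak dependence on the halo seen in Ref.~\cite{Yang} is
therefore a general property of dilute halos and does not depend on the metric used there. The
uniform enlargement found in Refs.~\cite{Cardoso,Shen} is, for dilute halos, the special case
in which the linear map is a multiple of the identity. It also follows that a departure from
the affine images of Kerr shadows by much more than $M\eta$ cannot be blamed on a halo of this
class.

These results are estimates for all solutions in the class, and we have not constructed a new
exact solution. They assume axisymmetry and circularity, and their constants are not uniform in
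the extremal limit. The halo needs an outer edge or a steeper tail, since the untruncated PIH
is not asymptotically flat. The outer radius enters $\eps$ only logarithmically and does not
enter $\eta$. It remains open to find explicit constants, to reach the exponent $\mu=1$, and to
include extremal black holes.

\end{document}
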